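# Exact phase structure of quartic Tensorial Group Field Theories on $\mathbb R^d$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Truncations of the functional renormalisation group suggest that quartic melonic Tensorial Group Field Theories on $\mathbb R^d$ have a Wilson–Fisher fixed point, separating a symmetric phase from a condensate. We study their thermodynamic limit without truncation, for every real bare mass and every positive coupling. For the model without gauge invariance, we prove that ranks 3, 4 and 5 have no phase transition. The free energy is analytic, and the theory generates a mass with an explicit lower bound. A critical line with mean-field exponents appears from rank 6 on. At no rank does the uniform condensate form. For the gauge invariant model, we exclude first order transitions in the mass at every rank, the uniform condensate at every odd rank, and a massless zero mode at ranks 3 and 5.

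## I. Introduction

Group field theories are field theories on several copies of a group, whose Feynman diagrams are dual to cellular complexes. In their application to quantum gravity, a continuum geometry is expected to arise through a phase transition, and condensate states have been used to derive cosmological dynamics [1]. Tensorial Group Field Theories (TGFTs) are the class in which this expectation can be tested most directly.

The Functional Renormalisation Group (FRG) was adapted to TGFTs in [2], and to gauge invariant models in [3]. Ben Geloun, Martini and Oriti [4] defined a thermodynamic limit for the quartic melonic models on $\mathbb R^d$ and computed their flow in a quartic truncation. They treated ranks 3, 4, 5 without gauge invariance and ranks 3, 4, 6 with it. In each case they found asymptotic freedom and a fixed point of Wilson–Fisher type, which they took as evidence of condensation.

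Later work has not settled the matter. In the cyclic-melonic potential approximation, the symmetry is always restored on a compact group, but Wilson–Fisher type fixed points survive at infinite volume [5]. They have since been reported at ranks 4 and 5 in a larger, anisotropic theory space [6]. In contrast, Lahoche and Ousmane Samary found that the non-Gaussian fixed points of the melonic flow violate the unitary Ward identities [7]. Working in the symmetric phase, mainly at rank 5, they concluded against a continuous transition and proposed a first order scenario [8]. Their Ward constraint is absent in gauge invariant models [9]. All these analyses rely on an approximation of the flow.

A second line of work concerns the closed equation for the melonic two-point function [10, 11]. It has been solved with a single interacting colour [12] and at large rank [13]. Constructive methods control tensor models with trivial propagator in a domain of Borel summability [14], and super-renormalisable TGFTs at fixed volume [15]. To our knowledge, none of these results covers the infinite volume measure at arbitrary negative mass, where a condensate would have to form.

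In this paper we control the measure in that region too. For the model without gauge invariance we obtain the following.

1. The closed equation has a unique admissible solution, which gives the thermodynamic limit of the functional integral.
2. At ranks 3, 4 and 5 there is no transition of any order, and no trajectory from the quartic action reaches an infrared fixed point. This proves the absence of a transition argued in [7] and excludes a first order alternative.
3. At every rank $d\ge6$ a critical line exists at weak coupling.
4. The uniform condensate is absent at every rank.

We obtain partial analogues for the gauge invariant model.

Section II fixes the regularisation and recalls the truncated flow. Section III treats the model without gauge invariance, and Section IV the gauge invariant one. Section V lists what remains open. The longer proofs are in Appendices A and B.

## II. TGFTs in the thermodynamic limit: An overview

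### A. Fields and regularisation

Fix a rank $d\geq3$ and an ultraviolet cut-off $\Lambda$. As in [4], compactifying the group puts momenta on a lattice of spacing $l$. We set
$$I=[-\Lambda,\Lambda],\qquad I_l=l\mathbb Z\cap I,\qquad l=\frac{2\Lambda}{2N+1},\quad N\in\mathbb N .$$
The thermodynamic limit is $l\to0$. Lattice functions are extended to be constant on lattice cells.

The field is a complex tensor $T_p$, $p\in I_l^d$. When a colour $c$ is singled out we write $p=(x,q)$, with $x=p_c$, and define the Hermitian matrix
$$(M_c)_{xy}=\sum_qT_{x,q}\overline T_{y,q}.$$
Given an action $S$, let $\mathcal Z_l=\int e^{-S}\prod_p d^2T_p/\pi$, and let $\langle\cdot\rangle$ be the normalised expectation. The propagator is $n_p=\langle|T_p|^2\rangle$. Positive constants $c,C$ may depend on $d$, $\Lambda$ and the couplings, but not on $l$.

### B. The truncated flow

The FRG adds $\sum_pR_k(p)|T_p|^2$ to the action. In [4] the regulator is $R_k(p)=Z_k(k^2-p^2)_+$, and the inverse propagator is truncated to $Z_kp^2+\mu_k+R_k(p)$. The dimensionless mass is
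$$\overline\mu_k=\frac{\mu_k}{Z_kk^2}=\frac{\mu_k}{R_k(0)}. \tag{1}$$
On the critical surface of a Wilson–Fisher fixed point, $\overline\mu_k$ would have a finite limit as $k\to0$.

## III. The rank-$d$ model without gauge invariance

### A. The model

The thermodynamic limit of [4] scales the quartic coupling as $l^{d-1}$. In the variables $T_p=l^{d/2}\phi(p)$, the action is
$$S=\sum_p(p^2+\mu)|T_p|^2+\frac\kappa2\sum_{c=1}^d\operatorname{Tr}M_c^2,\qquad \kappa=g\,l^{d-1}, \tag{2}$$
with $\mu\in\mathbb R$ and $g>0$. It is invariant under diagonal unitary matrices acting on each index. The covariance of $T$ is therefore diagonal, with eigenvalues $n_p$.

On uniform fields, $S=\mu|T_0|^2+\frac{d\kappa}2|T_0|^4$. For $\mu<0$ this Ginzburg–Landau potential has its minimum at $|T_0|^2=|\mu|/(d\kappa)$. The order parameter of the proposed condensate is thus $\kappa n_0$. Since $1/\kappa$ is much smaller than the volume $l^{-d}$, proving $\kappa n_0\to0$ is stronger than excluding an extensive condensate.

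### B. Gap equation and thermodynamic limit

Put $D=d-1$. Let $\int_l dq$ denote $l^D\sum_{q\in I_l^D}$ for $l>0$, and the integral over $I^D$ for $l=0$. The melonic closed equation [10, 12], which we call the gap equation, is
$$f(x)=x^2+\frac\mu d+g\rho(x),\qquad \rho(x)=\int_l dq\,G(x,q),\qquad \frac1{G(p)}=\omega(p)=\sum_{c=1}^df(p_c). \tag{3}$$

**Proposition 1.** *For all $\mu\in\mathbb R$ and $g>0$, equation (3) has a unique positive solution $f_l$ when $l>0$, and a unique continuous non-negative solution $f$ when $l=0$. These functions are even, and $f_l\to f$ uniformly. For $l\geq0$ and $0\le x\le y$,*
$$0\le f_l(y)-f_l(x)\le y^2-x^2,\qquad c\,(x+l)^{d-3}\le f_l(x)\le C. \tag{4}$$

The proof is in Appendix A.1. We call $m=\omega(0)=df(0)$ the *gap*, and write $m_l=df_l(0)$.

**Theorem 2.** *Let $d\ge3$, $\mu\in\mathbb R$ and $g>0$.*

*(i) The free energy exists:*
$$\mathcal F(\mu,g)=-\lim_{l\to0}l^d\log\mathcal Z_l=\int_{I^d}\log\omega-\frac{dg}2\int_I\rho^2 .$$
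*Its derivative $\partial_\mu\mathcal F$ is Lipschitz in $\mu$, with constant $2\Lambda/(dg)$.*

*(ii) The propagator converges in the mean:* $\;l^d\sum_p\big(\sqrt{n_p\,\omega_l(p)}-1\big)^2=O(l)$.

*(iii) If $d\ge4$ and $m>0$, then $\max_p|n_p-G(p)|\to0$.*

*Proof.* We use the Gaussian variational method, familiar from vector models [16], with a two-sided bound on its error. Let $\|\cdot\|$ be the Hilbert–Schmidt norm, and set
$$A_c=\kappa M_c-g\operatorname{diag}(\rho_l),\qquad V=\frac1{2\kappa}\sum_c\|A_c\|^2\geq0 .$$
Completing the square in (2) gives the exact identity
$$S=\sum_p\omega_l(p)|T_p|^2+V-\frac{dg}2\,l^{1-d}\sum_x\rho_l(x)^2 .$$
Let $\mathbb E$ be the Gaussian expectation with covariance $G_l$, and let $H=-\log\mathbb Ee^{-V}$. Then
$$\langle\,\cdot\,\rangle=\mathbb E\big[\,\cdot\;e^{H-V}\big],\qquad -l^d\log\mathcal Z_l=\Phi_l(f_l)+l^dH, \tag{5}$$
where
$$\Phi_l(f)=l^d\sum_p\log\sum_cf(p_c)-\frac d{2g}\,l\sum_x\Big(f(x)-x^2-\frac\mu d\Big)^2. \tag{6}$$

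The gap equation says that $\mathbb EA_c=0$. Jensen's inequality and Wick's theorem then give
$$0\le H\le\mathbb EV=\frac{d\kappa}2\sum_{x,y,q}G_l(x,q)G_l(y,q)\le Cl^{-2}\int_l dq\,G_l(0,q)^2 .$$
By (4), $G_l(x,q)\le C(|q|_\infty+l)^{3-d}$. For $d\ge4$ this yields $G_l(0,q)^2\le Cl^{4-d}(|q|_\infty+l)^{2-d}$, and $|q|_\infty^{2-d}$ is integrable in dimension $d-1$. Hence
$$H\le Cl^{-2}\quad\text{if }m>0,\qquad\qquad H\le Cl^{2-d}\quad\text{if }d\ge4. \tag{7}$$
At $d=3$, (4) already gives $m>0$. So $l^dH=O(l)$ in all cases, and the formula in (i) follows by dominated convergence.

The function $\mathcal F$ is concave in $\mu$, as a limit of concave functions. Appendix A.1 shows that $f_l$ maximises $\Phi_l$. Since $\Phi_l(f)+\Lambda\mu^2/(dg)$ is affine in $\mu$, the function $\mathcal F+\Lambda\mu^2/(dg)$ is convex. These two facts give the Lipschitz bound.

For (ii), the relative entropy of $\langle\cdot\rangle$ with respect to $\mathbb E$ equals $H-\langle V\rangle\le H$. Independent Gaussians maximise the entropy at given variances, so this relative entropy is at least $\sum_p(u_p-1-\log u_p)$, with $u_p=n_p\omega_l(p)$. Now use $u-1-\log u\ge(\sqrt u-1)^2$.

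Part (iii) is proved in Appendix B.1. ∎

### C. Ranks $d=3,4,5$

Subtract (3) at $0$ from (3) at $x$. With $e(x)=f(x)-f(0)$, one finds
$$\frac{x^2}{e(x)}=1+g\int dq\,G(0,q)G(x,q). \tag{8}$$
The interaction thus flattens the dispersion of each colour. This enlarges the integral for the other colours, which flattens them further. The next lemma bounds the range of scales over which this feedback can continue.

**Lemma 3.** *Let $r\ge0$, $\beta>0$ and $D\geq1$. Let $e$ be positive and non-decreasing on $(r,\Lambda]$, with*
$$\frac{x^2}{e(x)}\ge1+\beta\int_x^\Lambda\frac{s^{D-1}}{e(s)^2}\,ds\qquad(r<x\le\Lambda).$$
*Then $\beta\int_r^\Lambda s^{D-5}ds\le1$. In particular, $r>0$ if $D\le4$.*

*Proof.* Call the right-hand side $Y(x)$. Almost everywhere, $-Y'=\beta x^{D-1}e^{-2}\ge\beta x^{D-5}Y^2$, so $(1/Y)'\ge\beta x^{D-5}$. Integrate, using $Y(\Lambda)=1$ and $Y>0$. ∎

**Theorem 4.** *Let $d\in\{3,4,5\}$. Then $m>0$ for all $\mu\in\mathbb R$ and $g>0$, and $\mathcal F$ and $G$ are real analytic in $(\mu,g)$ on this whole half-plane. If $|\mu|\le\Lambda^2$ and $g\le\Lambda^{5-d}$, then*
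$$m\ge\frac g3\quad(d=3),\qquad m\ge\frac{g^2}{16}\quad(d=4),\qquad m\ge\frac{4g}5\,\Lambda^2e^{-25/(8g)}\quad(d=5). \tag{9}$$

*Proof.* Put $a=f(0)$. Suppose first that there is a smallest $r\in[0,\Lambda]$ with $f(r)\ge2a$. Note that $r=0$ exactly when $a=0$.

For $r<x\le s=|q|_\infty$, monotonicity gives
$$G(0,q)\ge G(x,q)\ge\frac1{df(s)}\ge\frac1{2d\,e(s)}.$$
The cube $|q|_\infty\le s$ has volume $(2s)^D$. By (8), Lemma 3 therefore applies, and
$$\beta\int_r^\Lambda s^{d-6}ds\le1,\qquad\beta=\frac{g\,(d-1)\,2^{d-1}}{4d^2}. \tag{10}$$
For $d\le5$ this forces $r>0$, hence $m>0$.

Inequality (A.2) of the appendix, taken at $x=l=0$, now gives
$$r^2\ge a,\qquad a\ge\frac{g\,(2r)^{d-3}}{d^2}.$$
At $d=3$ we obtain $m\ge g/3$. At $d=4$ we obtain $a\ge g\sqrt a/8$, so $m\ge g^2/16$. At $d=5$, (10) gives $r\ge\Lambda e^{-25/(16g)}$, and $m\ge4gr^2/5$. This proves (9) when $r$ exists.

If no such $r$ exists, then $a>0$, and (A.3) gives $m(m-\mu)\ge dg(2\Lambda)^{d-1}/2$. For $|\mu|\le\Lambda^2$ it follows that $m\ge\min\{\Lambda^2,\,dg(2\Lambda)^{d-3}\}$. This implies (9) when $g\le\Lambda^{5-d}$.

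Analyticity holds wherever $m>0$, by Appendix A.2. ∎

At ranks 3 and 4 the bounds (9) do not depend on $\Lambda$. At rank 5 the bound has the form expected of a mass generated by asymptotic freedom. The dominance of wave function renormalisation, which makes these models asymptotically free [17], also keeps them from becoming massless.

### D. Ranks $d\ge6$

The restriction to $d\le5$ is sharp. For $d\ge6$ the integral $J=\int_{I^{d-1}}|q|^{-4}dq$ is finite.

**Theorem 5.** *Let $d\ge6$.*

*(i) If $g\le1/(8dJ)$, there is $\mu_c(g)<0$ such that, for all $\mu\ge\mu_c$,*
$$\tfrac12(\mu-\mu_c)\le m\le\mu-\mu_c,\qquad m+\tfrac12p^2\le\omega(p)\le m+p^2 .$$

*(ii) If $g\Lambda^{d-5}>4d^2(d-5)/\big((d-1)2^{d-1}\big)$, then $m>0$ and $\mathcal F$ is analytic for all $\mu$.*

Part (ii) follows from (10), which holds at every rank and here excludes $r=0$. Part (i) is proved in Appendix A.3. It shows that the susceptibility $G(0)$ diverges as $\mu\downarrow\mu_c$, with exponents $\gamma=1$ and $\eta=0$.

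### E. Absence of condensation

To allow for symmetry breaking, let $\langle\cdot\rangle_{j,p}$ be the expectation with $-j\kappa^{-1/2}(T_p+\overline T_p)$ added to $S$. With this scaling, the source is of the same order as the Ginzburg–Landau potential.

**Theorem 6.** *Let $\mu\in\mathbb R$ and $g>0$.*

*(i) If $d\ge4$, then $\kappa\max_pn_p\to0$. Moreover,*
$$\lim_{j\to0}\;\limsup_{l\to0}\;\max_p\;\kappa\langle|T_p|^2\rangle_{j,p}=0 .$$

*(ii) If $d=3$, then $\kappa\sum_{|p|_\infty\le Kl}n_p\to0$ for every fixed $K$.*

*In particular, $\kappa n_0\to0$ at every rank.*

The proof is in Appendices B.2 and B.3. For $d\ge6$ the theorem covers the critical line and the region beyond it.

The gap equation shows what replaces the condensate. Since $f\rho\le(2\Lambda)^{d-1}$, we have $f\,(f-x^2-\mu/d)\le g(2\Lambda)^{d-1}$, and both factors are non-negative. Therefore
$$0\le f(x)-\Big(x^2+\frac\mu d\Big)_+\le\sqrt{g\,(2\Lambda)^{d-1}} .$$
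At negative mass and weak coupling, the inverse propagator is thus close to zero on the entire cube $|p_c|^2<|\mu|/d$. The field spreads over all these modes, with $g\rho(x)\to(|\mu|/d-x^2)_+$ as $g\to0$. Neither an inverse propagator $Z_kp^2+\mu_k$ nor a uniform background can represent this state.

### F. Consequences for the RG flow

**Corollary 7.** *Assume $m>0$, which is automatic at ranks 3, 4 and 5. Let $R_k\ge0$ be continuous and symmetric in the colours, with $R_k(0)>0$ and $\|R_k\|_\infty\to0$ as $k\to0$. For small $k$, the regularised propagator converges, in the mean as in Theorem 2(ii), to $1/(\Gamma^{(2)}_k+R_k)$. Here $\Gamma_k^{(2)}$ is continuous, and*
$$\|\Gamma^{(2)}_k-\omega\|_\infty\le C\|R_k\|_\infty .$$
*Hence $\mu_k=\Gamma^{(2)}_k(0)\to m$, and $\overline\mu_k\to+\infty$.*

*Proof.* Replace $G$ by $1/(\omega+R_k)$ in (3). By Appendix A.2, the new equation has a solution within $C\|R_k\|_\infty$ of $f$, and lattice solutions converging to it. The completion of the square, the bound $H\le Cl^{-2}$ and the entropy argument apply unchanged. The last claim follows from (1). ∎

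At ranks 3, 4 and 5, no choice of $(\mu,g)$ therefore lies on the critical surface of a fixed point with finite $\overline\mu$. The separatrices found at positive coupling in [4] are artefacts of the truncation.

## IV. The gauge invariant rank-$d$ model

### A. The projected action

Gauge invariance restricts the field to momenta with $\sum_cp_c=0$, and the coupling of [4] now scales as $g\,l^d$. With $T_p=l^{(d-1)/2}\phi(p)$, the action is again (2), but in this section
$$\kappa=g\,l^{d-2}.$$
The constraint makes every $M_c$ diagonal. In terms of $N_p=|T_p|^2$,
$$S=\sum_p(p^2+\mu)N_p+\frac\kappa2\sum_{c,x}M_{c,x}^2,\qquad M_{c,x}=\sum_{p:\,p_c=x}N_p .$$
The law of $(N_p)$ is thus log-concave on the positive orthant. We use three classical facts.

- Linear images of log-concave measures are log-concave [18].
- A probability density on $\mathbb R$ of the form $e^{-\alpha t^2/2}$ times a log-concave function has variance at most $1/\alpha$ [19].
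- A log-concave random variable on $[0,\infty)$ has variance at most the square of its mean [20].

### B. Gap equation at finite volume

Define the even function $f_l(x)=x^2+\mu/d+\kappa\langle M_{c,x}\rangle$, which does not depend on $c$. The exact propagator satisfies the melonic equation of [11] up to a uniformly small error.

**Theorem 8.** *For all $d\ge3$, $\mu\in\mathbb R$, $g>0$ and $l>0$,*
$$\Big|\frac1{n_p}-\sum_cf_l(p_c)\Big|\le d\sqrt\kappa,\qquad 0\le l^{d-1}\,\partial_\mu^2\log\mathcal Z_l\le\frac{2\Lambda}{dg},\qquad l^{d-1}n_p\le Cl. \tag{11}$$
*In particular, there is no first order transition in $\mu$, and no mode has extensive occupation.*

*Proof.* Integration by parts in $N_p$ gives
$$1=\Big\langle N_p\Big(p^2+\mu+\kappa\sum_cM_{c,p_c}\Big)\Big\rangle. \tag{12}$$
The facts above give $\operatorname{Var}M_{c,x}\le1/\kappa$ and $\operatorname{Var}N_p\le n_p^2$. By Cauchy–Schwarz, $|1-n_p\sum_cf_l(p_c)|\le d\sqrt\kappa\,n_p$, which is the first bound.

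Let $\mathcal N=\sum_pN_p$. The quadratic form $\sum_{c,x}M_{c,x}^2-d\mathcal N^2/|I_l|$ is non-negative, hence convex. So $\partial^2_\mu\log\mathcal Z_l=\operatorname{Var}\mathcal N\le|I_l|/(d\kappa)$, which is the second bound.

Finally, (12) implies $1\ge\mu n_p+d\kappa n_p^2$, so $n_p\le C/\kappa$. ∎

### C. The zero mode

**Theorem 9.** *Let $\mu\in\mathbb R$ and $g>0$. If $d$ is odd, then $\kappa n_0\to0$. If $d=3$ or $5$, then $n_0$ stays bounded as $l\to0$.*

*For even $d$, assume that $f_l$ is uniformly within $o(1)$ of a non-decreasing function of $|x|$. Then again $\kappa n_0\to0$, and $n_0$ stays bounded if $d=4$ or $6$.*

*Proof.* Consider any sequence $l\to0$ along which $n_0\to\infty$. We show that $\kappa n_0\to0$ along a subsequence, and that $d\ge7$. This implies all the claims.

By (11) at $p=0$, $f_l(0)\to0$. By (11) at $p=(x,-x,0,\dots,0)$, $f_l\ge-o(1)$ uniformly. We can therefore choose even functions $\tilde f\ge0$ and numbers $\epsilon\to0$ with
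$$|\tilde f-f_l|\le\epsilon,\qquad\tilde f(0)\le\epsilon,\qquad\Big|\frac1{n_p}-\sum_c\tilde f(p_c)\Big|\le\epsilon .$$
For even $d$ we take $\tilde f$ non-decreasing in $|x|$.

Let $w_\tau=e^{-\tau\tilde f}$ on $I_l$, extended by zero. For $t>0$,
$$\sum_{q_2+\dots+q_d=-x}\frac1{t+\sum_{c\geq2}\tilde f(q_c)}=\int_0^\infty d\tau\,e^{-\tau t}\,w_\tau^{*(d-1)}(x). \tag{13}$$
The convolution is largest at $x=0$. For odd $d$ this is Cauchy–Schwarz, since it is the convolution square of an even function. For even $d$ it holds because convolution preserves the class of non-negative functions that are non-increasing in $|x|$.

Suppose that $t=\tilde f(x)-3\epsilon>0$. Then $1/n_{x,q}\ge t+2\epsilon+\sum_{c\ge2}\tilde f(q_c)$. Sum over $q$, and use (13) to move the sum to the slice $x=0$. On that slice $\sum_{c\ge2}\tilde f(q_c)\ge1/n_{0,q}-2\epsilon$, so
$$\langle M_{1,x}\rangle\le\sum_q\frac{n_{0,q}}{1+t\,n_{0,q}}.$$
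Also $t\le f_l(x)-f_l(0)=x^2+\kappa\langle M_{1,x}-M_{1,0}\rangle$. Together these give
$$t\Big[1+\kappa\sum_q\frac{n_{0,q}^2}{1+t\,n_{0,q}}\Big]\le x^2. \tag{14}$$

In particular, $\tilde f$ is bounded. By Helly's theorem we may assume that $\max_{|x|\le s}\tilde f(x)$ converges, for every $s$, to a non-decreasing function $e(s)$. Uniformly for $|q|_\infty\le s$,
$$\frac1{n_{0,q}}\le(d-1)e(s)+o(1).$$
The number of such $q$ is asymptotic to $v(s/l)^{d-2}$, with $v>0$. Since $\kappa\sum_qn_{0,q}=f_l(0)-\mu/d$ is bounded, $e(s)>0$ for every $s>0$.

Now apply (14) at a point maximising $\tilde f$ on $|x|\le r$, so that $t\to e(r)>0$. The single term $q=0$ gives $\limsup\kappa n_0\le r^2$. As $r$ is arbitrary, $\kappa n_0\to0$.

For $|q|_\infty=s\ge r$, the summand in (14) is asymptotically at least $(d\,e(s))^{-2}$. Summing over shells gives
$$\frac{r^2}{e(r)}\ge1+\frac{gv(d-2)}{d^2}\int_r^\Lambda\frac{s^{d-3}}{e(s)^2}\,ds\qquad(0<r\le\Lambda).$$
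Lemma 3, with $D=d-2$, then requires $d\ge7$. ∎

We have not proved the monotonicity assumption at even rank. It is built into the truncated propagators of [3, 4], so at ranks 4 and 6 the theorem excludes a critical point of the form assumed there.

## V. Conclusion

The quartic melonic TGFT on $\mathbb R^d$ without gauge invariance has a massless point at positive coupling if and only if $d\ge6$. At ranks 3, 4 and 5 it has a single massive phase. The uniform condensate never forms, because the interaction favours spreading the field over many modes. Gauge invariance does not restore that condensate at odd rank.

These results concern the bare action (2), with equal positive couplings for all colours and a sharp cut-off on each momentum component. They do not exclude fixed points reached from other bare actions, such as the partially interacting ones of [6]. Nor do they cover models with additional local directions [21].

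Three questions remain open within the present models:

- the full critical set for $d\ge6$, of which Theorem 5 constructs one branch;
- pointwise convergence of the propagator at rank 3, where we have convergence in the mean and Theorem 6(ii);
- the even-rank gauge invariant model without the monotonicity assumption.

## Appendix A: Analysis of the gap equation

### 1. Proof of Proposition 1

*Existence for $l>0$.* The function $\Phi_l$ of (6) is strictly concave on $\{f>0\}$. It tends to $-\infty$ at infinity. It also does so at the boundary, because it contains the terms $\log(df(x))$. Its stationarity condition is (3), so there is exactly one positive solution.

*Monotonicity and upper bound.* Put $F(q)=\sum_{c\ge2}f(q_c)$ and $h(t)=\int_ldq\,(t+F(q))^{-1}$. Equation (3) becomes
$$f(x)-g\,h(f(x))=x^2+\mu/d. \tag{A.1}$$
The function $t-gh(t)$ increases with slope at least 1. This gives evenness and the first inequality in (4). Since $h(t)\le(2\Lambda)^D/t$, it also gives $f\le C$.

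*Lower bound.* Fix $x\ge0$ with $t=f(x)>0$. Suppose there is a smallest $y>0$ with $f(y)\ge2t$, taken in $I_l$ when $l>0$. The cube $|q|_\infty<y$ has $\int_l$-measure $(2y-l)^D$, and on it $2t+F\le2dt$. By (A.1),
$$y^2\ge t+g\,[h(t)-h(2t)]\ge t+\frac{g\,(2y-l)^D}{4d^2\,t}. \tag{A.2}$$
As $2y-l\ge y\ge x+l$, we get $t\ge g(x+l)^{d-3}/(4d^2)$.

If there is no such $y$, then $\omega\le2dt$ everywhere, and (3) gives
$$t-\frac\mu d\ge\frac{g\,(2\Lambda)^D}{2d\,t}. \tag{A.3}$$
In that case $t\ge c$. This completes the proof of (4) for $l>0$. Both (A.2) and (A.3) are also valid at $l=0$.

*The limit.* By (4) and the Arzelà–Ascoli theorem, every sequence $f_l$ has a subsequence converging uniformly to a continuous $f\ge0$ that obeys (4). The integrands in (3) are dominated by $C|q|_\infty^{3-d}$. So $f$ solves (3) at every $x$.

*Uniqueness.* Let $f_1,f_2$ be continuous non-negative solutions. Then $G_1,G_2$ are integrable, and symmetry in the colours gives
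$$\frac dg\int_I(f_1-f_2)^2=\int_{I^d}(\omega_1-\omega_2)(G_1-G_2)\le0 .$$
Thus $f_1=f_2$, and the whole family $f_l$ converges. ∎

### 2. Stability of a massive solution

The map $(f,\mu,g)\mapsto f-x^2-\mu/d-g\rho[f]$ is analytic on the positive functions in $C(I)$. Its derivative in $f$ is
$$(L\psi)(x)=\psi(x)+g\int dq\,G(x,q)^2\Big(\psi(x)+\sum_{c\ge2}\psi(q_c)\Big).$$
By symmetry,
$$\int_I\psi L\psi=\int_I\psi^2+\frac gd\int_{I^d}G^2\Big(\sum_c\psi(p_c)\Big)^2 .$$
Hence $\|\psi\|_2\le\|L\psi\|_2$.

The operator $L$ is multiplication by a continuous function $\ge1$, plus an integral operator with continuous kernel. It is therefore Fredholm of index zero, and
$$\|\psi\|_\infty\le\|L\psi\|_\infty+C\|\psi\|_2\le C\|L\psi\|_\infty .$$
So $L$ is invertible. The analytic implicit function theorem and uniqueness show that $f$, and with it $\mathcal F$, is analytic wherever $m>0$.

The same theorem applies with a small symmetric regulator $R$ as a parameter. It gives a solution $f^R$ with $\|f^R-f\|_\infty\le C\|R\|_\infty$. The restriction of $f^R$ to $I_l$ solves the lattice equation up to $o(1)$. The bound on $L^{-1}$ holds equally for sums, and the second derivative of the map is bounded, both uniformly in $l$. Newton's method then gives an exact lattice solution within $o(1)$ of $f^R$.

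### 3. Proof of Theorem 5(i)

Let $b=4gJ\le1/(2d)$. We prescribe the gap $s\ge0$ and solve for $\mu$. For a continuous function $z:I\to[\frac12,1]$, put $e(x)=x^2z(x)$, $E(q)=\sum_{c\ge2}e(q_c)$ and
$$(\mathcal T_sz)(x)=\Big[1+g\int\frac{dq}{(s+E(q))(s+E(q)+e(x))}\Big]^{-1}.$$
Since $E\ge q^2/2$, the second term in the bracket is at most $b$. It is continuous in $x$ by dominated convergence. So $\mathcal T_s$ preserves this set of functions.

An infinitesimal variation of $z$ of size $\delta$ changes each factor of the denominator by a fraction at most $2\delta$. Thus $\mathcal T_s$ has Lipschitz constant $4b<1$, and it has a unique fixed point $z_s$. As $\mathcal T_sz$ increases with $s$ and with $z$, the fixed point increases with $s$.

Set $\sigma_s=g\int dq/(s+E_s)$ and $\mu(s)=s-d\sigma_s$. The fixed point equation reads
$$e_s(x)=x^2-\sigma_s+g\int\frac{dq}{s+E_s(q)+e_s(x)}. \tag{A.4}$$
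So $f=s/d+e_s$ solves (3) at $\mu(s)$, and by uniqueness $m(\mu(s))=s$. The bounds on $\omega$ follow from $\frac12\le z_s\le1$.

For $s>s'$, let $\Delta=\sigma_{s'}-\sigma_s\ge0$. Equation (A.4) gives $0\le e_s-e_{s'}\le\Delta$. The definition of $\sigma_s$ then gives $\Delta\le b(s-s'+D\Delta)$, so $\Delta\le(s-s')/d$. Therefore
$$s-s'\le\mu(s)-\mu(s')\le2(s-s').$$
The map $s\mapsto\mu(s)$ is thus a bijection from $[0,\infty)$ to $[\mu_c,\infty)$, with $\mu_c=-d\sigma_0<0$. Taking $s'=0$ gives the bounds on $m$. ∎

## Appendix B: Bounds on individual modes

We combine the Schwinger–Dyson equation with the unitary Ward identity, an idea originating in matrix field theory [22] and carried over to tensors in [10]. Both identities are exact at finite $l$. The first is integration by parts in $\overline T_p$:
$$1=\omega_l(p)\,n_p+\sum_c\sum_y\big\langle(A_c)_{xy}\overline T_{x,q}T_{y,q}\big\rangle, \tag{B.1}$$
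where $p=(x,q)$ is split according to the colour $c$.

For the second, take $x\ne y$ and consider the divergence-free vector field
$$\mathcal D=\sum_{q}\Big(T_{x,q}\frac\partial{\partial T_{y,q}}-\overline T_{y,q}\frac\partial{\partial\overline T_{x,q}}\Big).$$
It annihilates the interaction, and $\mathcal DS=(y^2-x^2)(M_c)_{xy}$. Integrating $\mathcal D(\overline T_{x,q}T_{y,q}e^{-S})$ gives, for $x^2\ne y^2$,
$$\big\langle(A_c)_{xy}\overline T_{x,q}T_{y,q}\big\rangle=\kappa\,\frac{n_{x,q}-n_{y,q}}{y^2-x^2}. \tag{B.2}$$

### 1. Proof of Theorem 2(iii)

Let $n_*=\max_pn_p$. Since $|y^2-x^2|\ge(|y|-|x|)^2$, identity (B.2) shows that the terms of (B.1) with $y\ne\pm x$ total at most $C\kappa l^{-2}n_*\le Cl^{d-3}n_*$.

For $y=\pm x$, split the expectation at $V=V_0:=2H+l^{-2}$. By (7), $V_0\le Cl^{-2}$. On $\{V\le V_0\}$ we have $\|A_c\|\le\sqrt{2\kappa V_0}\le Cl^{(d-3)/2}$. By (5), the complement contributes at most $\sqrt{2\kappa}\,e^{H-V_0/2}/m_l$, which is exponentially small. Hence, for every $p$,
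$$|\omega_l(p)\,n_p-1|\le Cl^{(d-3)/2}(1+n_*).$$
Choosing $p$ with $n_p=n_*$, and using $m_l\to m>0$, shows that $n_*$ is bounded. The claim follows. ∎

### 2. Proof of Theorem 6(i)

Fix $\eta>0$ and a mode $p$, and let $x=p_1$. Keeping one matrix element in $V$ gives
$$V\ge\frac{(A_1)_{xx}^2}{2\kappa}\ge\eta\sum_q\big(|T_{x,q}|^2-G_l(x,q)\big)-\frac{\eta^2}{2\kappa}.$$
Insert this in (5), perform the Gaussian integral, and use $u-\log(1+u)\le u\min(1,u)$. The result is
$$\frac\kappa\eta\log\big\langle e^{\eta|T_p|^2}\big\rangle\le\frac{\kappa H}\eta+\kappa G_l(p)+\frac\eta2+\kappa\sum_qG_l(x,q)\min\big(1,\eta G_l(x,q)\big).$$
By (7) and (4), the first two terms vanish as $l\to0$, uniformly in $p$. The last two are at most
$$\delta(\eta)=\frac\eta2+C\int_{I^{d-1}}|q|_\infty^{3-d}\min\big(1,\eta|q|_\infty^{3-d}\big)\,dq,$$
and $\delta(\eta)\to0$ as $\eta\to0$.

The source term has modulus at most $\frac\eta2|T_p|^2+2j^2/(\eta\kappa)$. By phase symmetry and Jensen's inequality, it does not decrease the partition function. A second use of Jensen's inequality gives
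$$e^{\frac\eta2\langle|T_p|^2\rangle_{j,p}}\le e^{2j^2/(\eta\kappa)}\big\langle e^{\eta|T_p|^2}\big\rangle .$$
Thus $\kappa\langle|T_p|^2\rangle_{j,p}\le4j^2/\eta^2+2\delta(\eta)+o(1)$. Let $l\to0$, then $j\to0$ (or set $j=0$), and finally $\eta\to0$. ∎

### 3. Proof of Theorem 6(ii)

Here $d=3$, $\kappa=gl^2$, $m>0$ and $H\le Cl^{-2}$. Fix an integer $K\ge1$. Let $W=\{x\in I_l:|x|\le Kl\}$, and let $P$ be the projector on these indices. For a set $B$ of modes, put $X_B=l^2\sum_{p\in B}|T_p|^2$.

*Step 1: moment bounds.* By (5),
$$\langle e^V\rangle=e^H,\qquad\big\langle e^{m_lX_B/(2l^2)}\big\rangle\le2^{|B|}e^H .$$
Raise both relations to the power $l^2$ and use Jensen's inequality. It follows that all moments of $\|A_c\|$ are bounded as $l\to0$. So are those of $X_B$, uniformly over sets with $|B|\le l^{-2}$.

*Step 2: the negative part of $PA_cP$ vanishes.* We drop the colour index. Since $\sum_y\langle A_{yy}^2\rangle\le C$, there is a lattice point $y\in[\sqrt l,2\sqrt l]$ with $\langle A_{yy}^2\rangle\le C\sqrt l$.

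Let $v$ be a unit vector in $\operatorname{ran}P\simeq\mathbb C^{2K+1}$, and write $M_{vv}=v^*Mv$. Let $U$ be the unitary, acting on the chosen index, that exchanges $v$ with the basis vector at $y$ and fixes their orthogonal complement. It preserves Lebesgue measure, the interaction, the mass term and the kinetic terms of the other colours. Therefore
$$S(UT)-S(T)\le y^2(M_{vv}-M_{yy})+(2K+1)K^2l^2\|M\|_{\rm op}.$$
Consider the event $\{\kappa(M_{vv}-M_{yy})\le-\epsilon,\ \kappa\|M\|_{\rm op}\le R\}$. On it, the right-hand side is at most $-\epsilon/(gl)+C_KR$. By the change of variables $T\mapsto UT$, the event has probability at most $e^{-\epsilon/(gl)+C_KR}$, which tends to zero.

By Step 1, $\kappa\|M\|_{\rm op}\le\|A\|+C$ is bounded in probability. By (3) and (4), $g|\rho_l(x)-\rho_l(y)|\le y^2\to0$ for $x\in W$. Since $A_{yy}\to0$ in probability, we conclude that $A_{vv}\ge-2\epsilon$ with probability tending to one.

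Apply this to a finite net of vectors $v$, and use the bound on $\|A\|$. The operator norm $a_c$ of the negative part of $PA_cP$ then tends to zero in probability. By Step 1, $\langle a_c^2\rangle\to0$.

*Step 3: summing over low modes.* Sum (B.1) over $B=W^3$ and multiply by $l^2$. The terms with $y\in W$ total at least $-\sum_c\langle a_cX_B\rangle$.

For $y\notin W$, use (B.2) and discard the positive term $n_{x,q}$. We have
$$\sum_{x\in W}\frac{l^2}{y^2-x^2}\le\frac2K\sum_{i=0}^K\frac1{K+1-i}\le\delta_K:=\frac{2\,(1+\log(K+1))}K .$$
Let $B_c$ be the set of modes whose two components other than $p_c$ lie in $W$. For small $l$, $|B_c|\le l^{-2}$. We obtain
$$m_l\langle X_B\rangle\le l^2(2K+1)^3+\sum_c\langle a_cX_B\rangle+g\,\delta_K\sum_c\langle X_{B_c}\rangle .$$
Steps 1 and 2 give $\limsup_{l\to0}\langle X_B\rangle\le C\delta_K$, with $C$ independent of $K$. The left-hand side is non-decreasing in $K$, while $\delta_K\to0$. It therefore vanishes for every $K$. ∎
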